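\documentclass{llncs}
\usepackage{amsmath,amssymb}
\title{Variable Ordering, Rankwidth and\\ Knowledge Compilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
We ask how well the best variable order, or the best vtree, of a Boolean function can be approximated.
Our main theorem says that in polynomial time essentially no approximation is possible. For every
$\varepsilon>0$, given an {\sc obdd} with $N$ nodes, it is NP-hard to tell whether its function has an
{\sc obdd} with at most $N^{\varepsilon}$ nodes or whether all its {\sc obdd}s, {\sc sdd}s and structured
{\sc dnnf}s have size $\Omega(N^{1-\varepsilon})$. This is optimal, since returning the input achieves
ratio $N$. The previous NP-hardness result, due to Sieling, excludes constant ratios for {\sc obdd}s.

We then show that good vtrees can be found in fixed-parameter time. The least cliquewidth of a circuit
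for a function turns out to be functionally equivalent to the rankwidth of the covariance matrix of its
models under generic weights. This leads to a randomized FPT algorithm that computes a vtree whose largest
cut rank is at most the cube of the optimum. In particular, if a function of $n$ variables has a circuit
of cliquewidth $k$, then any d-{\sc dnnf} for it can be compiled into a structured arithmetic circuit of
size $2^{O(k)}n$, with no access to the circuit of small cliquewidth.
\end{abstract}

\section{Introduction}
An Ordered Binary Decision Diagram ({\sc obdd}) reads the variables in a fixed order, and the same function
may have linear size under one order and exponential size under another \cite{Bryant}. The same holds for
Sentential Decision Diagrams ({\sc sdd}) \cite{SDD} and structured Decomposable Negation Normal Forms
({\sc dnnf}) \cite{PD08}, where a tree on the variables, called a \emph{vtree}, replaces the order.
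Upper bounds in knowledge compilation usually extract a good order or vtree from a decomposition of the
input. For instance, Razgon and Petke \cite{RP} transform a circuit of cliquewidth $k$ into one of treewidth
at most $18k+2$, and then into a {\sc dnnf} whose size is single exponential in $k$. Such bounds depend on how
the function is written. A function with a circuit of small width may well be given in a form that shows no
trace of this circuit.

This paper asks whether the good structure can be recovered from the function itself. To separate the
question from satisfiability testing, we assume that the function is already compiled into a tractable,
but possibly wasteful, form. This is the setting of the reordering heuristics used in {\sc obdd} and
{\sc sdd} packages \cite{Rudell,CD}. Our main theorem states that, unless P${}={}$NP, the minimum {\sc obdd}
size cannot be approximated within $N^{1-\varepsilon}$, where $N$ is the size of the input {\sc obdd}. Moreover,
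if the minimum is $s$, no polynomial time algorithm can guarantee size $s^c$ for any constant $c$,
even if it may output an arbitrary structured {\sc dnnf}. It also follows that the treewidth and the
cliquewidth of a Boolean function have no constant factor approximation in time single exponential in the
width of the input circuit.

Our second theorem shows that a polynomial guarantee is available in fixed-parameter time. Each node of a
vtree splits the variables into two parts and so turns the truth table into a matrix. Call the largest rank
of these matrices the \emph{dimension} of the vtree. Given a deterministic {\sc dnnf} (d-{\sc dnnf}) $D$ whose
function has a vtree of dimension $w$, we find a vtree of dimension at most $w^3$ in randomized time
$g(w)|D|^{O(1)}$. By the main theorem, $g$ cannot be a polynomial unless NP${}\subseteq{}$BPP.
As a consequence we obtain compilation bounds whose parameter is the least cliquewidth over \emph{all}
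circuits for the function. We know of no earlier FPT approximation of this parameter.

The obstacle for the algorithm is that neither the rank of a cut nor its logarithm is submodular.
Our intermediate step supplies a submodular substitute. Give the variables generic weights, draw a model
with probability proportional to its weight, and form the $n\times n$ covariance matrix. We prove that a cut
has bounded rank in the truth table if and only if it has bounded rank in this small matrix. Algorithms for
rankwidth can therefore be applied to the function directly.

\section{Related Work}
Bollig and Wegener proved that improving the variable order of an {\sc obdd} is NP-complete \cite{BW}.
Sieling showed that no constant approximation ratio is achievable unless P${}={}$NP \cite{Sieling}, which is the
strongest NP-hardness result for the problem that we are aware of. The algebraic counterpart, finding an order
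for a read-once oblivious algebraic branching program, is studied by Bhargava, Dutta, Ghosh and Tengse
\cite{BDGT}. They prove NP-hardness, exclude constant ratios under the Small Set Expansion conjecture, and give
an algorithm for generic instances. For graphs, Bonnet has recently excluded constant factor approximation
of treewidth, pathwidth and cliquewidth unless P${}={}$NP \cite{Bonnet}. The usual encodings of graphs by
functions do not transfer this to our setting. They make the {\sc obdd} size exponential in the width of the
graph, so the width must be logarithmic, and logarithmic treewidth can be $2$-approximated in polynomial time
\cite{Korhonen}.

The treewidth of a Boolean function was introduced by Jha and Suciu \cite{JS} and related to cliquewidth in
\cite{RP}. Bova and Szeider \cite{BS} showed that it is computable, without an efficient algorithm, and tied it
to the number of subfunctions along a vtree. Single exponential compilation from a given decomposition is
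treated in \cite{ACMS}. The tables we use to represent a function along a vtree are essentially the canonical
forms of \cite{BS,TDD}. Their restructuring for a prescribed vtree is studied in \cite{BMR}. Our concern is the
choice of the vtree.

Several ingredients of our proofs are borrowed. The reduction starts from the conflict graph of
\cite{FGLSS}, and it encodes label cover by parallel paths as is done for the label cut problem \cite{ZCTZ}.
The rank of a matrix of mixed second derivatives was used by Abelson \cite{Abelson} as a lower bound on
communication. We need a converse, and we derive one from multilinearity. The first phase of the algorithm calls
the rankwidth approximation of Oum and Seymour \cite{OS}. The second phase separates a small set of boundary
variables, in the spirit of \cite{OS,KL}.

\section{Preliminaries}
Throughout, $f$ is a satisfiable Boolean function over a set $V$ of $n\geq 2$ variables. We identify an
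assignment with the set of variables it makes true. For $S\subseteq V$, let $\overline{S}=V\setminus S$.
The matrix $M_f(S)$ has a row for each $\alpha\subseteq S$, a column for each $\beta\subseteq\overline{S}$,
and entries $f(\alpha\cup\beta)$. Its distinct rows are the \emph{subfunctions} at $S$. We write $\mu(S)$ for
their number and $r(S)$ for the rank of $M_f(S)$ over $\mathbb{Q}$. Then $r(S)=r(\overline{S})$ and
$r(S)\leq\mu(S)\leq 2^{r(S)}$, the last because a row is determined by its entries in a column basis.

Consider an order of $V$ with prefixes $S_0,\dots,S_n$. The nodes of the reduced {\sc obdd} $D$ for this order
correspond to the subfunctions arising at the prefixes \cite{Bryant}. Hence
\begin{equation}\label{obddsize}
\max_i \mu(S_i)\;\leq\; |D|\;\leq\;\sum_{i=0}^n\mu(S_i).
\end{equation}
We call $\max_i\mu(S_i)$ the \emph{width} of $D$.

A \emph{vtree} is a rooted binary tree whose leaves are the variables. We identify each node with the set of
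variables below it. The vtree \emph{of an order} has the nonempty prefixes and the singletons as its nodes.
The \emph{dimension} of a vtree is the largest $r(S)$ over its nodes, and $\dim(f)$ is the least dimension of
a vtree. In the language of tensor networks, this is the bond dimension.

A {\sc dnnf} is a circuit of {\sc and} and {\sc or} gates over literals and constants in which the inputs of each
{\sc and} gate have disjoint sets of variables. It is a d-{\sc dnnf} if the inputs of each {\sc or} gate are
mutually exclusive. It \emph{respects} a vtree if each {\sc and} gate has two inputs, whose variables lie in
the two respective children of some node. It is \emph{structured} if it respects some vtree. An {\sc obdd} can be
written as an {\sc sdd}, and an {\sc sdd} as a structured d-{\sc dnnf}, with a linear increase in size \cite{SDD}.

\begin{lemma}[\cite{PD10,BCMS}]\label{cover}
Let $f$ be computed by a {\sc dnnf} with $N$ gates that respects a vtree with a node $S$. Then the ones of $M_f(S)$
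can be covered by $N+1$ all-ones submatrices. In particular, every identity submatrix of $M_f(S)$ has order at
most $N+1$.
\end{lemma}

The \emph{generating polynomial} of $f$ is $P_f=\sum_{f(\alpha)=1}\prod_{i\in\alpha}z_i$. Its values are the
weighted model counts of $f$. Given a d-{\sc dnnf} for $f$, the generating polynomials of $f$ and of its
subfunctions can be evaluated at integer points in polynomial time \cite{Count}. A \emph{structured arithmetic
circuit} for $f$ computes $P_f$ by rational linear combinations and by binary products that respect a vtree
in the above sense.

If a vtree node $S$ has children $S_1$ and $S_2$, then the subfunction given by $\alpha_1\cup\alpha_2$ depends
only on the subfunctions given by $\alpha_1\subseteq S_1$ and $\alpha_2\subseteq S_2$. Number the subfunctions
at every node. The \emph{tables} of $f$ along the vtree record this dependence at the inner nodes, the
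subfunction given by each value of the variable at the leaves, and the accepting subfunction at the root.
They form a deterministic bottom-up automaton for $f$.

\begin{lemma}\label{tables}
Given a d-{\sc dnnf} $D$ for $f$ and a vtree with $\mu(S)\leq Q$ at all nodes, the tables can be computed in time
polynomial in $Q$ and $|D|$, with error probability at most $1/10$.
\end{lemma}

{\bf Proof.}
Proceed from the leaves, keeping one assignment for each subfunction. At an inner node, form the at most $Q^2$
unions of the assignments kept at the children. Compare their subfunctions by evaluating the generating
polynomials at a fresh random point, as in \cite{BCW}. There are at most $2nQ^4$ comparisons of polynomials of degree
at most $n$. By the Schwartz--Zippel lemma, coordinates from $\{1,\dots,20n^2Q^4\}$ suffice. $\blacksquare$

\medskip
As in \cite{RP}, circuits are over $\{\wedge,\vee,\neg\}$, with unbounded fan-in and one input gate per variable.
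The cliquewidth of a circuit is that of its DAG, and the treewidth and pathwidth are those of the underlying
graph. We write $tw(f)$ and $cw(f)$ for the least treewidth and cliquewidth of a circuit computing $f$. We have
$tw(f)\leq 18\,cw(f)+2$ by \cite{RP} and $cw(f)\leq 2^{O(tw(f)+1)}$ by \cite{CO}. The next lemma is essentially
known \cite{JS,BS,ACMS}, and a proof is given in Appendix \ref{appcircuits}.

\begin{lemma}\label{circuits}
\begin{enumerate}
\item $\dim(f)\leq 4^{tw(f)+1}$.
\item From tables with at most $Q\geq 2$ subfunctions per node, one can construct in polynomial time a structured
d-{\sc dnnf} of size $O(Q^2n)$ and a circuit with a tree decomposition of width $O(\log Q)$. For the vtree of an
order, the decomposition is a path and the circuit has cliquewidth $O(\log Q)$.
\end{enumerate}
\end{lemma}

Finally, let $A$ be a symmetric $V\times V$ matrix over a field. Its \emph{cut-rank} function
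$h(S)=\mathrm{rank}\,A[S,\overline{S}]$ is symmetric and submodular. The \emph{rankwidth} of $A$ is the least
$k$ such that some vtree has $h(S)\leq k$ at all nodes. Given $k$ and an oracle for $h$, the algorithm of \cite{OS}
runs in FPT time and either reports that the rankwidth exceeds $k$ or returns a vtree with $h(S)\leq 3k+1$ at all nodes.

\section{From label cover to variable ordering}\label{sechard}
This section establishes the main theorem.

\begin{theorem}\label{hard}
Let $0<\varepsilon<1/2$. Given a reduced {\sc obdd} with $N$ nodes computing a function $f$, it is NP-hard to
distinguish between the following cases.
\begin{enumerate}
\item $f$ has an {\sc obdd} with at most $N^{\varepsilon}$ nodes.
\item Every vtree has a node $S$ such that $M_f(S)$ contains an identity submatrix of order at least $N^{1-\varepsilon}$.
\end{enumerate}
\end{theorem}

The reduction encodes the optimization problem in the \emph{exponent} of the size. For an example, take a matching
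with $B$ edges on the variables, and the function whose models are these edges. The number of subfunctions at $S$
is, up to an additive constant, the number of edges cut by $S$. Now take the conjunction of $C$ such functions over
disjoint variables. If $S$ cuts most edges of $j$ matchings and few edges of the others, there are roughly $B^j$
subfunctions. Under every order the size is at most about $B^{C+1}$, which is polynomial for constant $C$.
We will arrange many overlapping groups of $C$ matchings. For a positive instance, some order has $j\leq 1$ in all
groups. For a negative instance, every vtree has $j=C$ in some group.

We start from the following problem. Let $G$ be a graph whose vertices are partitioned into independent sets
of size at least two, called \emph{parts}. A \emph{transversal} consists of one vertex from each part.

\begin{lemma}\label{transversal}
For every $C\geq 3$, it is NP-hard to distinguish whether $G$ has an independent transversal or every transversal
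of $G$ contains a clique of size $C$. This holds even if $G$ is known to contain a clique of size $C$.
\end{lemma}

{\bf Proof.}
An instance of label cover is a bipartite graph with a nonempty relation $R_e\subseteq\Sigma^2$ on each edge $e$.
For every $\delta>0$ there is an alphabet $\Sigma$ for which it is NP-hard to tell whether some labeling of the
vertices satisfies all the relations or every labeling satisfies less than a $\delta$ fraction of them
\cite{ALMSS,Raz}. Take $\delta=1/C^2$.

Create a part for each edge $e=uv$. For each $(a,b)\in R_e$, put into it two vertices, each said to \emph{give} $a$
to $u$ and $b$ to $v$. Join two vertices of different parts if they give different labels to the same vertex.
A satisfying labeling yields an independent transversal. Conversely, suppose that a transversal has no clique of
size $C$. Then it gives fewer than $C$ distinct labels to each vertex. Choosing one of them at random for every
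vertex satisfies each relation with probability greater than $1/C^2$, so the instance is not a negative one.

For the last statement, add $C$ parts of size two and form a clique on one vertex from each of them. This affects
neither case. $\blacksquare$

\medskip
Fix $C$ and such a graph $G$, with $m$ vertices. We call these vertices \emph{types}. Let ${\bf K}$ be the set of
cliques of size $C$ in $G$ and let $q=|{\bf K}|$, so that $1\leq q\leq m^C$. Let $d$ be the least positive integer
such that
\begin{equation}\label{params}
B=2^d\quad\text{and}\quad\Lambda=6Cd\,m^C\quad\text{satisfy}\quad\Lambda^C\leq B.
\end{equation}
Since $C$ is a constant, $d=O(\log m)$ and $B$ is polynomial in $m$. The function $f$ is built in three steps.
\begin{itemize}
\item {\bf The network.} Join two terminals by internally disjoint paths, one for each part of $G$. The path of
a part has exactly one edge of each type in this part, and so it has at least two edges.
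\item {\bf The graph $H$.} Replace every edge of the $d$-dimensional hypercube by a copy of the network, identifying
the terminals with the ends of the edge. The $B$ vertices of the hypercube are called \emph{hubs}. Note that $H$ has
$dB/2$ edges of each type and that no two hubs are adjacent.
\item {\bf The models.} The variables are the vertices of $H$ and a \emph{selector} $y_K$ for each $K\in{\bf K}$.
For a set $J$ of types, a \emph{$J$-matching} is a matching of $H$ consisting of exactly one edge of each type in $J$.
The models of $f$ are the sets $\{y_K\}\cup U$, where $K\in{\bf K}$ and $U$ is the vertex set of a $K$-matching.
\end{itemize}

By (\ref{params}), the numbers of variables and models satisfy
\begin{equation}\label{counts}
n+1\leq m^C+B+dmB/2+1\leq B^2,\qquad |f^{-1}(1)|\leq q\,(dB/2)^C<B^{C+1}.
\end{equation}
An edge \emph{crosses} a set $S$ if exactly one of its ends is in $S$. A set $S$ of variables is \emph{wide} if
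$M_f(S)$ contains an identity submatrix of order $B^{C-1}$. The two cases of Lemma \ref{transversal} are handled
by the next two theorems, proved in Sections \ref{secyes} and \ref{secno}.

\begin{theorem}\label{yes}
If $G$ has an independent transversal, then $f$ has an {\sc obdd} with at most $B^4$ nodes.
\end{theorem}

\begin{theorem}\label{no}
A wide set can always be constructed in polynomial time. If every transversal of $G$ contains a clique of size $C$,
then every vtree has a wide node.
\end{theorem}

{\bf Proof of Theorem \ref{hard}.}
Choose $C\geq 1+4/\varepsilon$. Construct a wide set and order the variables so that this set comes first. List the
models of $f$, arrange them in a decision tree following this order, and reduce the tree to an {\sc obdd}. By
(\ref{counts}) this takes polynomial time. Let $N$ be the size of the result. The wide prefix has at least $B^{C-1}$
subfunctions. At any prefix, the number of nonzero subfunctions is at most the number of models. So (\ref{obddsize})
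and (\ref{counts}) give
$$B^{C-1}\leq N\leq B^{C+3}.$$
Therefore $B^4\leq N^{4/(C-1)}\leq N^{\varepsilon}$ and $B^{C-1}\geq N^{1-4/(C+3)}\geq N^{1-\varepsilon}$. By Theorems
\ref{yes} and \ref{no}, the two cases of Lemma \ref{transversal} are mapped to the two cases of the statement.
$\blacksquare$

\subsection{Proof of Theorem \ref{yes}}\label{secyes}
For $K\in{\bf K}$, let $f_K$ be the function on $V(H)$ whose models are the vertex sets of the $K$-matchings. For
$S\subseteq V(H)$, let $c_\tau(S)$ be the number of edges of type $\tau$ crossing $S$.

\begin{lemma}\label{subfunctions}
The function $f_K$ has at most $\prod_{\tau\in K}(c_\tau(S)+2)$ nonzero subfunctions at $S$.
\end{lemma}

{\bf Proof.}
Let $H_K$ be the spanning subgraph of $H$ formed by the edges with types in $K$. These types belong to distinct parts,
so each path of each copy of the network contains at most one edge of $H_K$. Hence all vertices other than hubs have
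degree at most one in $H_K$, and every edge of $H_K$ has an end of degree one. It follows that every matching of
$H_K$ is induced: if a matching covers both ends of an edge, it must cover the end of degree one by this very edge.

Let $\alpha\subseteq S$ give a nonzero subfunction. Then $\alpha=U\cap S$, where $U$ is the vertex set of a $K$-matching
$M$. As $M$ is induced, $H_K[\alpha]$ consists of the edges of $M$ inside $S$ and a set $W$ of isolated vertices.
The set $W$ consists of the ends in $S$ of the crossing edges of $M$. Let $J$ be the set of types of the edges inside $S$.

For $\beta\subseteq V(H)\setminus S$, we claim that $f_K(\alpha\cup\beta)=1$ if and only if $W\cup\beta$ is the vertex set of
a $(K\setminus J)$-matching. Such a matching together with the edges of $H_K[\alpha]$ is a $K$-matching on $\alpha\cup\beta$.
Conversely, a $K$-matching on $\alpha\cup\beta$ is induced, so it contains the edges of $H_K[\alpha]$, and we can delete them.

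Thus the subfunction is determined by $J$ and $W$. To specify them, it suffices to say for each $\tau\in K$ whether the edge
of $M$ of type $\tau$ lies inside $S$, lies outside $S$, or is a particular one of the $c_\tau(S)$ crossing edges.
$\blacksquare$

\medskip
{\bf Proof of Theorem \ref{yes}.}
Let $I$ be an independent transversal. Delete from $H$ the edges with types in $I$. Every path of every copy of the network
loses exactly one edge, so each remaining component contains exactly one hub. The component lies within the $d$ copies
at this hub, and therefore has at most $d$ edges of each type.

Put the selectors first, followed by the components one after another. A prefix consisting of selectors has at most
$q+2\leq B^2$ subfunctions. Any longer prefix consists of all the selectors and a set $S\subseteq V(H)$ that splits at most one
component. So $c_\tau(S)\leq d$ for $\tau\notin I$, while $c_\tau(S)+2\leq dB$ for all $\tau$. Each nonzero subfunction at this
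prefix is a subfunction of some $f_K$ at $S$, and a clique $K$ contains at most one type of $I$. By Lemma \ref{subfunctions}
and (\ref{params}), the number of subfunctions is at most
$$1+q\cdot dB\cdot(d+2)^{C-1}\leq 1+\Lambda^CB/6\leq B^2.$$
By (\ref{obddsize}) and (\ref{counts}), the {\sc obdd} has at most $(n+1)B^2\leq B^4$ nodes. $\blacksquare$

\subsection{Proof of Theorem \ref{no}}\label{secno}
Let $S$ be a set of variables and let $K\in{\bf K}$. Call a hypercube edge \emph{$K$-cut} by $S$ if, in its copy of the network,
all $C$ edges with types in $K$ cross $S$.

\begin{lemma}\label{wide}
If the hypercube has a matching of at least $B/(3dq)$ edges that are all $K$-cut by $S$, then $S$ is wide.
\end{lemma}

{\bf Proof.}
Let $K=\{\tau_1,\dots,\tau_C\}$. Choose disjoint subsets $E_1,\dots,E_C$ of the matching, each of size
$t=\lfloor B/(3dqC)\rfloor$. By (\ref{params}), $t\geq B/\Lambda$ and hence $t^C\geq B^{C-1}$.

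With each tuple ${\bf e}=(e_1,\dots,e_C)\in E_1\times\dots\times E_C$ associate the assignment consisting of $y_K$ and, for
each $i$, both ends of the edge of type $\tau_i$ in the copy of the network at $e_i$. The copies at the edges of a matching are
vertex disjoint, so this assignment is a model. Its parts in $S$ and in $\overline{S}$ specify a row and a column of $M_f(S)$.

Consider the entry in the row of ${\bf e}$ and the column of ${\bf e}'$, where $e_i\neq e'_i$ for some $i$. The edge $e_i$ does
not occur in ${\bf e}'$ at all. So the combined assignment makes exactly one vertex $v$ of the copy at $e_i$ true, namely the end
in $S$ of the edge of type $\tau_i$. If $v$ is not a hub, then all its neighbors are in this copy, and they are false. If $v$ is a
hub, then its other neighbors are inner vertices of copies that are not at edges of the matching, and they are false too. In both
cases $v$ has no true neighbor, so the entry is zero. We have found an identity submatrix of order $t^C$. $\blacksquare$

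\medskip
{\bf Proof of Theorem \ref{no}.}
For the first statement, fix $K\in{\bf K}$ and a perfect matching of the hypercube. In each copy of the network at an edge of this
matching, choose one end that is not a hub from each edge with type in $K$. A chosen vertex lies on only one such edge, so all these
edges cross the set $S$ of chosen vertices. By Lemma \ref{wide}, $S$ is wide.

For the second statement, descend from the root of the vtree, always into a child with at least half of the current hubs, until at
most $2B/3$ hubs remain. The node $S$ so reached contains between $B/3$ and $2B/3$ hubs. By the edge isoperimetric inequality for the
hypercube, a set of $x\leq B/2$ vertices is crossed by at least $x$ edges. So at least $B/3$ hypercube edges cross $S$. At least $B/(3d)$
of them have the same direction, and these form a matching.

Take an edge of this matching. The two terminals of its copy of the network are separated by $S$, so each path of the copy has an edge
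crossing $S$. Choose one such edge on each path. Their types form a transversal, which by assumption contains some $K\in{\bf K}$. Hence
the hypercube edge is $K$-cut. The same $K$ occurs for at least $B/(3dq)$ edges of the matching, and Lemma \ref{wide} applies.
$\blacksquare$

\section{From small rankwidth to a good vtree}\label{secfpt}
We turn to the positive result.

\begin{theorem}\label{fpt}
There are a computable function $g$ and a randomized algorithm that, given a d-{\sc dnnf} $D$ for $f$ and an integer $w\geq 1$, runs in
time $g(w)|D|^{O(1)}$ and either returns a vtree of dimension at most $w^3$ or reports that $\dim(f)>w$. The answer is correct with
probability at least $4/5$.
\end{theorem}

The algorithm has two phases. The first finds a vtree whose dimension is very large but bounded in terms of $w$. Along this vtree, $f$ is
a finite automaton. The second phase uses the automaton to search for cuts of small rank and builds a new vtree from the root down.

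Write $P=P_f$, and let $\partial_i$ be the derivative with respect to $z_i$. The \emph{correlation matrix} $A_f$ is the symmetric matrix
over the field $\mathbb{Q}(z)$ with zero diagonal and entries
$$A_f[i,j]=P\cdot\partial_i\partial_jP-\partial_iP\cdot\partial_jP\qquad(i\neq j).$$
To explain the name, let the $z_i$ be positive numbers and draw a model $\alpha$ with probability proportional to $\prod_{i\in\alpha}z_i$.
Then the covariance of the variables $i$ and $j$ is $z_iz_jA_f[i,j]/P^2$. From now on, $h$ is the cut-rank function of $A_f$. The first
phase rests on the following theorem, proved in Section \ref{seccorr}.

\begin{theorem}\label{corr}
For every $S\subseteq V$, \ $h(S)+1\leq r(S)\leq 2^{2^{h(S)}-1}$.
\end{theorem}

For the second phase, define a \emph{splitting} of a set $X\subseteq V$ to be a rooted binary tree with the following properties.
\begin{itemize}
\item Its leaves are nonempty sets that partition $X$. Their number is at least $2$ and at most $2w^2+3$.
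\item Every leaf $Y$ has $r(Y)\leq w^2$.
\item For every inner node, the union $Y$ of the leaves below it has $r(Y)\leq w^3$.
\end{itemize}
The smaller bound at the leaves prevents the loss from accumulating when leaves are split again. In Section \ref{secsplit} we prove that
splittings exist.

\begin{theorem}\label{split}
If $\dim(f)\leq w$, then every $X\subseteq V$ with $|X|\geq 2$ and $r(X)\leq w^2$ has a splitting.
\end{theorem}

{\bf Proof of Theorem \ref{fpt}.}
Choose a point $\zeta$ with independent random coordinates in $\{1,\dots,20n^22^n\}$. Since $P$ is multilinear, its derivatives are finite
differences, so $O(n^2)$ evaluations of $P$ give the integer matrix $A_f(\zeta)$. For each of the $2^n$ sets $S$, fix a nonzero minor of
$A_f[S,\overline{S}]$ of order $h(S)$. It has degree at most $2n^2$. By the Schwartz--Zippel lemma, with probability at least $9/10$ none
of these minors vanishes at $\zeta$. In this case $h$ is also the cut-rank function of $A_f(\zeta)$, and we can evaluate it in polynomial time.

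Run the algorithm of \cite{OS} with $k=w$. If the rankwidth exceeds $w$, then $\dim(f)>w$ by Theorem \ref{corr}. Otherwise we obtain a
vtree $T_0$ with $h\leq 3w+1$ at all nodes. By Theorem \ref{corr} and $\mu\leq 2^r$, each node of $T_0$ has at most $Q$ subfunctions, where
$Q$ is a computable function of $w$. Compute the tables along $T_0$ by Lemma \ref{tables}, giving up if this bound is exceeded.

Regard $T_0$ as a tree labeled by its tables. The alphabet of labels depends only on $w$. There is a formula $\mathit{Model}(U)$ of monadic
second order logic (MSO), also depending only on $w$, saying that the set $U$ of leaves is a model of $f$: it asserts the existence of an
accepting run. For a fixed $t$, the condition $r(S)\leq t$ is then expressible in MSO as well. It says that for all sets
$U_0,\dots,U_t\subseteq S$ and $U'_0,\dots,U'_t\subseteq\overline{S}$, the truth values of $\mathit{Model}(U_i\cup U'_j)$ form one of the finitely
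many singular $0/1$ matrices of order $t+1$.

A splitting has a bounded number of possible shapes. For each shape we therefore have an MSO formula saying that $Y_1,\dots,Y_l$ are the leaves
of a splitting of $X$ with this shape. An MSO formula over labeled binary trees can be effectively translated into a tree automaton \cite{TW}.
Hence, for a given $X$, we can find a splitting or establish that there is none in time linear in $n$, with a factor computable from $w$.

Start with $X=V$, for which $r(X)=1$. As long as some leaf has two or more variables, replace it by a splitting. All leaves keep $r\leq w^2$.
If a required splitting does not exist, then $\dim(f)>w$ by Theorem \ref{split}. Otherwise, after at most $n-1$ steps we have a vtree of
dimension at most $w^3$. The only sources of error are the choice of $\zeta$ and Lemma \ref{tables}. $\blacksquare$

\subsection{Proof of Theorem \ref{corr}}\label{seccorr}
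We need a lemma saying that the first derivatives of a multilinear map control all its coefficients. For a set $J$ of indices, let
$\partial_J=\prod_{j\in J}\partial_j$.

\begin{lemma}\label{span}
Let $\Phi=\sum_J\phi_J\prod_{j\in J}z_j$ be a nonzero multilinear polynomial whose coefficients $\phi_J$ are vectors over a field $\mathbb{F}$.
Suppose that $\Phi$ and all the $\partial_j\Phi$ span a space of dimension $t+1$ over $\mathbb{F}(z)$. Then there is a set $W$ of $t$ indices
such that every coefficient of $\Phi$ lies in the $\mathbb{F}(z)$-span of $\{\partial_J\Phi: J\subseteq W\}$. In particular, the coefficients span
a space of dimension at most $2^t$ over $\mathbb{F}$.
\end{lemma}

{\bf Proof.}
Choose $W$ so that $\Phi$ and the $\partial_i\Phi$ with $i\in W$ form a basis of the given space. Let $E$ be the $\mathbb{F}(z)$-span of
$\{\partial_J\Phi:J\subseteq W\}$. By the product rule, $E$ is closed under a derivative as soon as this derivative maps the generators into $E$.
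Since $\partial_i^2\Phi=0$, the space $E$ is closed under $\partial_i$ for $i\in W$.

Now let $j$ be any index. By the choice of $W$, $\partial_j\Phi\in E$. So for $J\subseteq W$ we have
$\partial_j\partial_J\Phi=\partial_J(\partial_j\Phi)\in E$. Thus $E$ is closed under all derivatives and contains $\partial_J\Phi$ for every $J$.
The vector $\partial_J\Phi$ equals $\phi_J$ plus multiples of coefficients $\phi_{J'}$ with $J'\supsetneq J$. By downward induction on $|J|$, all
the coefficients are in $E$. Finally, vectors that are independent over $\mathbb{F}$ remain so over $\mathbb{F}(z)$, and $\dim E\leq 2^t$.
$\blacksquare$

\medskip
{\bf Proof of Theorem \ref{corr}.}
Let $\partial_0$ be the identity operator. Let $\Gamma$ be the matrix with entries $\partial_i\partial_jP$ for $i\in\{0\}\cup S$ and
$j\in\{0\}\cup\overline{S}$. Its corner entry is $P\neq 0$, and Gaussian elimination with this pivot leaves $A_f[S,\overline{S}]/P$. Hence $\Gamma$
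has rank $h(S)+1$.

A rank factorization of $M_f(S)$ gives $P=\sum_{l=1}^{r(S)}a_l(z_S)b_l(z_{\overline{S}})$. Then $\Gamma[i,j]=\sum_l\partial_ia_l\cdot\partial_jb_l$,
so $\Gamma$ has rank at most $r(S)$. This is the lower bound.

For the upper bound we use Lemma \ref{span} twice. Let $\Psi(z_S)$ be the vector of coefficients of $P$, viewed as a polynomial in $z_{\overline{S}}$.
First take $\mathbb{F}=\mathbb{Q}(z_S)$ and $\Phi=(\partial_iP)_{i\in\{0\}\cup S}$, as a polynomial in $z_{\overline{S}}$. The vector $\Phi$ and its first
derivatives are the columns of $\Gamma$. So the coefficients of $\Phi$ span a space of dimension at most $2^{h(S)}$ over $\mathbb{Q}(z_S)$.

These coefficients are the columns of the matrix whose rows are $\Psi$ and the $\partial_i\Psi$ with $i\in S$. Hence these rows also span a space of
dimension at most $2^{h(S)}$. Apply the lemma again, to $\Psi$ over $\mathbb{F}=\mathbb{Q}$. The coefficients of $\Psi$ are the rows of $M_f(S)$, so
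$r(S)\leq 2^{2^{h(S)}-1}$. $\blacksquare$

\subsection{Proof of Theorem \ref{split}}\label{secsplit}
The splitting is obtained by intersecting $X$ with a coarse version of an optimal vtree. We first bound the ranks of intersections. The first part of
the next lemma is known \cite{CHLW}.

\begin{lemma}\label{intersect}
Let $X\subseteq V$.
\begin{enumerate}
\item $r(X\cap Y)\leq r(X)\,r(Y)$ for every $Y\subseteq V$.
\item There is $W\subseteq\overline{X}$ with $|W|\leq r(X)-1$ such that $r(X\cap Y)\leq r(Y)$ for every $Y\subseteq V\setminus W$.
\end{enumerate}
\end{lemma}

{\bf Proof.}
For $S\subseteq V$, let $L(S)$ be the $\mathbb{Q}$-span of the polynomials $P(z_S,\zeta)$ with $\zeta\in\mathbb{Q}^{\overline{S}}$. Identifying a
polynomial with its vector of coefficients, $L(S)$ is the column space of $M_f(S)$. So it has dimension $r(S)$.

Suppose that $L(X)$ is spanned by the polynomials $P(z_X,\zeta)$ with $\zeta$ in a set $Z$, and that the points of $Z$ have $p$ distinct restrictions to
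$Y\setminus X$. We claim that $r(X\cap Y)\leq p\cdot r(Y)$. Each generator of $L(X\cap Y)$ is obtained from an element of $L(X)$ by substituting numbers for
the variables of $X\setminus Y$. So $L(X\cap Y)$ is spanned by the polynomials $P(z_{X\cap Y},\xi,\zeta)$ with $\xi\in\mathbb{Q}^{X\setminus Y}$ and $\zeta\in Z$.
Each of them is obtained from an element of $L(Y)$ by substituting the restriction of $\zeta$ for the variables of $Y\setminus X$. Each of the $p$
substitutions maps $L(Y)$ onto a space of dimension at most $r(Y)$, and the claim follows.

We can always take $|Z|=r(X)$, which proves the first part. For the second, let $\Phi(z_{\overline{X}})$ be the vector of coefficients of $P$ as a polynomial
in $z_X$. The coefficients of $\Phi$ are the columns of $M_f(X)$, so $\Phi$ and its first derivatives span a space of dimension at most $r(X)$. Lemma \ref{span}
gives $W\subseteq\overline{X}$ with $|W|\leq r(X)-1$ such that the vectors $\partial_J\Phi$ with $J\subseteq W$ have rank $r(X)$. Choose a rational point $\zeta_0$
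at which this rank is preserved. Then the vectors $\partial_J\Phi(\zeta_0)$ span $L(X)$. By multilinearity, each of them is a linear combination of values of
$\Phi$ at points that agree with $\zeta_0$ outside $W$. Let $Z$ be the set of all such points. If $Y$ is disjoint from $W$, the claim applies with $p=1$.
$\blacksquare$

\medskip
{\bf Proof of Theorem \ref{split}.}
Let $T$ be a vtree of dimension at most $w$. Take $W$ from Lemma \ref{intersect}, choose distinct $u,v\in X$, and let $W'=W\cup\{u,v\}$. Then $|W'|\leq w^2+1$.
Mark the leaves of $T$ in $W'$ and all nodes whose two children both meet $W'$. There are $2|W'|-1\leq 2w^2+1$ marked nodes.

For a marked node $S$, let $S^+$ be its highest ancestor, possibly $S$ itself, with $S^+\cap W'=S\cap W'$. Put $Y_S=S^+\cap\overline{S}$. This set is disjoint from
$W'$, and $r(Y_S)\leq w^2$ by the first part of Lemma \ref{intersect}.

Build a binary tree of sets as follows. The root is $V$, which is $S^+$ for the highest marked node $S$. Each $S^+$ is divided into $S$ and the leaf $Y_S$. If $S$ is
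not a singleton, it is divided into its two children in $T$, which have the form $S_1^+$ and $S_2^+$ for marked $S_1$ and $S_2$. The leaves of this tree are the sets
$Y_S$ and the singletons of $W'$. Its inner nodes are nodes of $T$.

Intersect all these sets with $X$, delete the empty ones, and suppress nodes with one child. The remaining leaves are $\{u\}$, $\{v\}$ and some of the sets $X\cap Y_S$,
so there are between $2$ and $2w^2+3$ of them. The singletons are nodes of $T$ and have $r\leq w$. By the second part of Lemma \ref{intersect},
$r(X\cap Y_S)\leq r(Y_S)\leq w^2$. Every inner node is the intersection of $X$ with a node of $T$, so it has $r\leq w^2\cdot w$ by the first part. $\blacksquare$

\section{Application to knowledge compilation}
We now state what the two theorems mean for compilers. Theorem \ref{hard} applies at once to all the languages between {\sc obdd} and structured {\sc dnnf}.

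\begin{theorem}\label{negative}
Assume that P${}\neq{}$NP, and let $\varepsilon>0$ and $c\geq 1$ be constants.
\begin{enumerate}
\item Given an {\sc obdd} of size $N$ for $f$, none of the following can be approximated within $N^{1-\varepsilon}$ in polynomial time: the least size of an {\sc obdd},
of an {\sc sdd}, or of a structured {\sc dnnf} for $f$, and $\dim(f)$.
\item No polynomial time algorithm transforms every {\sc obdd} into an equivalent structured {\sc dnnf} of size $O(s^c)$, where $s$ is the least size of an equivalent {\sc obdd}.
\item Given a circuit $Z$ for $f$ with a path decomposition of width $k$, neither $tw(f)$ nor $cw(f)$ can be approximated within $c$ in time $2^{O(k)}|Z|^{O(1)}$.
\end{enumerate}
\end{theorem}

{\bf Proof.}
Apply Theorem \ref{hard} with a small constant $\delta$ in place of $\varepsilon$. We may assume that $N$ is large. In the first case of that theorem, all four quantities
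of part 1 are $O(N^{\delta})$. In the second case they are $\Omega(N^{1-\delta})$ by Lemma \ref{cover}. Taking $\delta<\varepsilon/2$ gives part 1, and taking
$\delta<1/(c+1)$ gives part 2.

For part 3, read the tables off the {\sc obdd} and use Lemma \ref{circuits} to obtain a circuit of polynomial size with $k=O(\log N)$. The allowed time is then polynomial
in $N$. In the first case, the same lemma gives $tw(f),cw(f)=O(\delta\log N)$ with an absolute constant. In the second case, $4^{tw(f)+1}\geq\dim(f)\geq N^{1/2}$. So
$tw(f)=\Omega(\log N)$, and $cw(f)=\Omega(\log N)$ by \cite{RP}. For small $\delta$ the gap exceeds $c$. $\blacksquare$

\medskip
An identity submatrix has full rank over every field, and the models of our hard functions have only $2C+1$ true variables each. Hence the same gap holds for choosing the
order of a read-once oblivious algebraic branching program or the tree of a tree tensor network, even for a polynomial of constant degree given by its list of monomials.

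On the positive side, Theorem \ref{corr} and Lemma \ref{circuits} show that each of $tw(f)$, $cw(f)$, $\dim(f)$ and the rankwidth of $A_f$ is bounded by a function of any other.
Theorem \ref{fpt} makes this equivalence algorithmic.

\begin{theorem}\label{positive}
There is a randomized FPT algorithm with parameter $k$ that, given a d-{\sc dnnf} for $f$, either reports that $cw(f)>k$ or constructs the following representations of $f$:
a structured arithmetic circuit of size $2^{O(k)}n$, a structured d-{\sc dnnf} of size $2^{2^{O(k)}}n$, and a circuit of treewidth $2^{O(k)}$. The same holds with $tw(f)$ in
place of $cw(f)$.
\end{theorem}

{\bf Proof.}
If $cw(f)\leq k$ or $tw(f)\leq k$, then $\dim(f)\leq w=4^{18k+3}$ by \cite{RP} and Lemma \ref{circuits}. Theorem \ref{fpt} gives a vtree of dimension at most $w^3$, with at most
$2^{w^3}$ subfunctions per node. Lemmas \ref{tables} and \ref{circuits} provide the two Boolean representations.

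For the arithmetic circuit, choose at each node $S$ assignments $\alpha^S_1,\dots,\alpha^S_{r(S)}$ whose rows form a basis of the row space of $M_f(S)$. Let $c^S_j(\alpha)$ be
the coordinates of the row of $\alpha$ in this basis, and let $a^S_j=\sum_{\alpha\subseteq S}c^S_j(\alpha)\prod_{i\in\alpha}z_i$. At a leaf these polynomials are affine in one
variable, and at the root $a^V_1=P_f$.

Let $S$ have children $S_1$ and $S_2$. A linear relation between subfunctions persists when more variables are assigned. So the basis at $S$ can be chosen among the assignments
$\alpha^{S_1}_l\cup\alpha^{S_2}_{l'}$, and
$$a^S_j=\sum_{l,l'}c^S_j\bigl(\alpha^{S_1}_l\cup\alpha^{S_2}_{l'}\bigr)\,a^{S_1}_l\,a^{S_2}_{l'}.$$
These equations form a structured arithmetic circuit of size $O(w^9n)$. To find the bases and the coefficients we need the linear relations among at most $w^6$ subfunctions at
each node. By the Schwartz--Zippel lemma, with high probability they are exactly the relations among the values of the generating polynomials at $w^6$ random points from a
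sufficiently large range. $\blacksquare$

\medskip
For variable orders we obtain a weaker statement.

\begin{theorem}\label{orders}
For every fixed $w$ there is a randomized polynomial time algorithm that, given a d-{\sc dnnf} for a function having an {\sc obdd} of width at most $w$, constructs an {\sc obdd}
for it whose width is bounded by a function of $w$.
\end{theorem}

{\bf Proof.}
By Theorem \ref{corr}, the prefixes of the good order have $h\leq w$. Obtain an oracle for $h$ as in the proof of Theorem \ref{fpt}. Since $h$ is submodular, an order with $h\leq w$
at all prefixes can be found in time $n^{O(w)}$ by the method of Nagamochi \cite{Nagamochi}, recalled in Appendix \ref{apporders}. By Theorem \ref{corr}, this order has at most
$2^{2^{2^w}}$ subfunctions at each prefix. Its tables, computed by Lemma \ref{tables}, describe the required {\sc obdd}. $\blacksquare$

\section{Discussion}
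We have shown that, unless P${}={}$NP, no efficient method for choosing a variable order or a vtree stays within a polynomial of the optimum, and that for the dimension of a vtree a
cubic guarantee is achievable in FPT time. The algorithm is of theoretical interest only, because $g$ is a tower of exponentials. One step towards reducing it would be to decide
whether the upper bound of Theorem \ref{corr} can be improved to $2^{O(h(S))}$. Equality of two strings shows that nothing below $2^{h(S)}$ is possible.

The cubic guarantee concerns ranks, and hence arithmetic circuits. For Boolean targets we lose a further exponential, and for {\sc obdd}s we have only an algorithm with exponent
depending on $w$. We do not know whether $tw(f)$ has a constant factor FPT approximation, or whether Theorem \ref{orders} can be made FPT. We also note that the rankwidth used here
is that of the correlation matrix. The question in \cite{RP} about the rankwidth of the DAG of a circuit is a different one.

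Finally, our lower bound uses the fact that one vtree must serve all values of the selectors. It says nothing about free binary decision diagrams or unstructured d-{\sc dnnf}s,
which may treat each selector differently. Given an {\sc obdd} whose function has an {\sc obdd} of size $s$, can one efficiently find an unstructured d-{\sc dnnf} of size polynomial in $s$?

\appendix
\section{Circuit width vs.\ dimension}\label{appcircuits}
{\bf Proof of Lemma \ref{circuits}.}
For the first part, take a circuit for $f$ and a rooted binary tree decomposition of width $k$. We may assume that each variable has its own leaf, whose bag contains its input gate.
Restricting the tree to these leaves gives a vtree. Each node $S$ of the vtree consists of the variables whose leaves lie below some bag. The gates outside this bag are of two kinds:
\emph{lower} gates, occurring only below the bag, and \emph{upper} gates. No wire joins a lower gate to an upper one.

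The \emph{signature} of an assignment records the value of each gate in the bag and, for each {\sc and} or {\sc or} gate in the bag, the conjunction or disjunction of its lower inputs.
There are at most $4^{k+1}$ signatures. Take two assignments with the same signature. Give the lower gates their values under the first, and all other gates their values under the second.
These values are consistent at every gate. They are therefore the values under the assignment that agrees with the first on $S$ and with the second on $\overline{S}$, and this assignment has
the same signature. So the assignments with a given signature form a submatrix of $M_f(S)$, on which the output depends only on the row or only on the column. Thus $M_f(S)$ is a sum of at
most $4^{k+1}$ matrices of rank at most one.

For the second part, introduce a gate for each subfunction at each node. At a leaf it is a literal or a constant. At an inner node it is the disjunction, over the pairs of subfunctions at the
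children that the table maps to it, of the conjunctions of their gates. This is a structured d-{\sc dnnf} of size $O(Q^2n)$.

To obtain the circuit, write the number of the subfunction at each inner node in binary, and at a leaf use the variable itself. Compute each bit by a {\sc dnf} in the bits of the two children.
Each inner node contributes a path of bags. Each of these bags contains the bits of the node and of its children, their negations, and one {\sc and} gate of the {\sc dnf}s. Joining the paths along
the vtree gives a tree decomposition of width $O(\log Q)$. For the vtree of an order, they can be joined into a single path. A path decomposition of width $p$ yields a clique decomposition with
$p+2$ labels: one for each gate of the current bag, and one for all the gates already forgotten. $\blacksquare$

\section{Finding the order for Theorem \ref{orders}}\label{apporders}
Call a pair $X\subseteq Y$ \emph{feasible} if one can pass from $X$ to $Y$, adding one variable at a time, through sets with $h\leq w$. We need such a chain for $(\emptyset,V)$.
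A pair with $h(X)>w$ or $h(Y)>w$ is not feasible. Any other pair with $|Y\setminus X|\leq 1$ is feasible.

In the remaining case, try all choices of the first variable $a$ and the last variable $b$, and put $X'=X\cup\{a\}$ and $Y'=Y\setminus\{b\}$. Let $t$ be the minimum of $h$ over the sets between $X'$
and $Y'$, inclusive. Reject the choice if $t>w$. Otherwise, compute a maximal chain $Z_1\subset\dots\subset Z_l$ of such sets attaining $t$. This takes polynomial time by repeated submodular
minimization. Put $Z_0=X'$ and $Z_{l+1}=Y'$.

If $X'\subseteq S\subseteq Y'$ and $1\leq i\leq l$, then submodularity and the minimality of $t$ give $h(S\cap Z_i)\leq h(S)$ and $h(S\cup Z_i)\leq h(S)$. So the map $S\mapsto(S\cup Z_i)\cap Z_{i+1}$
turns a chain for $(X',Y')$ into one for $(Z_i,Z_{i+1})$, for every $0\leq i\leq l$. Hence $(X',Y')$ is feasible if and only if all the pairs $(Z_i,Z_{i+1})$ are, and we solve these recursively.

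By the maximality of the chain, every set strictly between $Z_i$ and $Z_{i+1}$ has $h>t$. The value of $t$ therefore increases with each level of the recursion, whose depth is at most $w+2$. Each call
makes $O(n^3)$ recursive calls, so the total time is $n^{O(w)}$.
\end{document}
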